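\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.02in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Pone}{\mathbb P^1}
\newcommand{\Ball}{\mathbb B}
\newcommand{\Disk}{\mathbb D}
\newcommand{\cO}{\mathcal O}

\title[A short proof of Oka-1 approximation]{A Short Proof of Analytic and
Algebraic Oka-1 Approximation for Rationally Connected Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

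\begin{document}

\begin{abstract}
Du, Guo and Xie proved that liftings of curves through a smooth projective
morphism with rationally connected fibers admit holomorphic approximation with
jet interpolation, and algebraic approximation when the data are algebraic. We
give a short proof of both theorems and of the underlying analytic criterion.
Mergelyan approximation makes the lifting holomorphic near the edges of a fine
triangulation. Each triangle is then filled by substituting a high power of a
coordinate into a family of rational curves through two moving points. The
resulting matching equation is a small perturbation of a Cousin problem on open
Riemann surfaces, even when the source is compact.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

We give a new proof of the theorems of Du, Guo and Xie \cite{DGX} on liftings
through smooth projective morphisms with rationally connected fibers. Their
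analytic and algebraic theorems are both deduced from one statement about
sections over a Riemann surface, which may be open or compact. The main step is
an explicit formula for filling a disk.

Over a point, the analytic theorem answers a conjecture of Alarc\'on and
Forstneri\v c \cite[Conjecture~9.1]{AF25}. The algebraic theorem gives the
converse to a result of Forstneri\v c and L\'arusson, according to which a
projective manifold with the algebraic Oka-1 property is rationally connected
\cite[Proposition~1.7]{FL25}.

\subsection{Conventions and lifting problems}
Riemann surfaces are connected. Rationally connected manifolds and simply
connected spaces are nonempty and connected. ``Near a set'' means on an open
neighborhood of it. The distance $d_Z$ on a complex manifold $Z$ comes from a
fixed Hermitian metric. Uniform convergence on a compact set to a continuous map
does not depend on this choice. We write $j^k_af$ for the $k$-jet of $f$ at $a$,
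$\Disk$ for the unit disk, and $\Ball_r$ for the open ball of radius $r$ about
$0$ in $\C^n$.

For a holomorphic map $p:X\to S$ of complex manifolds, $T_{X/S}=\ker dp$ is a
vector bundle on the submersion locus of $p$. Every holomorphic local section of
$p$ takes its values in that locus.

\begin{definition}\label{def:problem}
A \emph{lifting problem} for a holomorphic map $\pi:Z\to Y$ consists of
\begin{itemize}[leftmargin=2em]
\item an open Riemann surface $R$ and a holomorphic map $g:R\to Y$;
\item a compact set $K\subset R$ and a number $\epsilon>0$;
\item a closed discrete set $A\subset R$ and integers $k_a\geq0$ for $a\in A$;
\item a continuous map $f:R\to Z$ that lifts $g$, that is, $\pi\circ f=g$, and
is holomorphic near $K\cup A$.
\end{itemize}
A \emph{solution} is a holomorphic lifting $F:R\to Z$ of $g$, homotopic to $f$
through continuous liftings of $g$, with
\begin{equation}\label{eq:goal}
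\sup_Kd_Z(F,f)<\epsilon,\qquad j_a^{k_a}F=j_a^{k_a}f\quad(a\in A).
\end{equation}
\end{definition}

In these terms, an \emph{Oka-1 map} \cite[Definition~7.7]{AF25} is a holomorphic
Serre fibration for which all lifting problems with $K$ Runge and $A\subset K$
have solutions. Neither restriction is imposed below.

\subsection{The analytic criterion and the main theorem}
A \emph{very free sphere} for $p:X\to S$ is a holomorphic map $h:\Pone\to X$,
with image in one fiber and in the submersion locus, such that $h^*T_{X/S}$ is a
direct sum of line bundles of positive degree. In relative dimension zero,
constant maps qualify.

\begin{theorem}\label{thm:criterion}
Suppose that $\pi:Z\to Y$ is a proper holomorphic submersion with simply
connected fibers, and that every point of $Z$ lies on a very free sphere. Then
$\pi$ is a Serre fibration, and every lifting problem for $\pi$ has a solution.
\end{theorem}

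This contains the criterion \cite[Theorem~1.4]{DGX}; see
Remark~\ref{rem:first-jets}. A holomorphic submersion $\pi:Z\to Y$ is
\emph{smooth projective} if $Y$ is covered by open sets $U$ such that
$\pi^{-1}(U)$ embeds over $U$ as a closed submanifold of some
$U\times\mathbb P^N$. The next statement is \cite[Theorem~1.5]{DGX}.

\begin{theorem}\label{thm:main}
If $\pi:Z\to Y$ is a smooth projective morphism of complex manifolds and its
fibers are rationally connected, then $\pi$ is an Oka-1 map, and every lifting
problem for $\pi$ has a solution.
\end{theorem}

\subsection{Algebraic solutions}
When $\pi$ is algebraic, we call a lifting problem \emph{algebraic} if $R$ is a
smooth connected affine curve, $g$ is a morphism, and $A$ is finite. Nothing
more is required of $f$ or $K$. The next statement is \cite[Theorem~1.7]{DGX}.

\begin{theorem}\label{thm:algebraic}
If $\pi:Z\to Y$ is a smooth projective morphism of smooth complex algebraic
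varieties and its fibers are rationally connected, then $\pi$ is a Serre
fibration, and every algebraic lifting problem for $\pi$ has a solution
$F:R\to Z$ that is a morphism of varieties.
\end{theorem}

Taking $Y$ to be a point, and using \cite[Proposition~1.7]{FL25} for necessity,
one recovers \cite[Corollary~1.8]{DGX}.

\begin{corollary}
For connected projective manifolds, rational connectedness is equivalent to the
algebraic Oka-1 property and implies the Oka-1 property.
\end{corollary}

\subsection{Earlier work and the strategy of the proof}
Algebraic approximation was obtained for algebraically elliptic projective
manifolds in \cite{FL25}, and for rationally simply connected varieties by
Benoist and Wittenberg \cite{BW25}.

The proof of the general case in \cite{DGX} develops a grafting construction of
Gournay \cite{Gou12}. The set where a smooth section fails to be holomorphic is
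packed with disks by Vitali's theorem, and a sphere is grafted into each disk.
Uniform estimates on thin annuli then allow a semilinear Cauchy--Riemann
equation to be solved in $W^{1,4}$. This requires a bundle with vanishing first
cohomology, which in the algebraic case is built by smoothing combs.

Wu \cite[\S\S2--4]{Wu26} extended the method to real curves and singular fibers,
and replaced the combs by a topological insertion of spheres. This is the
shortest earlier route to Theorem~\ref{thm:algebraic} that we know. It retains
the packing, the annular estimates, the elliptic theory, and the auxiliary
bundle. By a different method, An, Du, Guo, Wang and Xie \cite{ADGWX} proved
that rationally connected projective manifolds are Oka. That theorem concerns
holomorphic maps to a fixed target.

The present proof uses no packing, Sobolev spaces, or auxiliary bundle. We
triangulate the source finely and approximate the section by one that is
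holomorphic near the edges; this is possible for any submersion. Near the
boundary of a triangle, the new section $f_\infty$ lies in a small chart, which
also contains a section $f_0$ over the whole triangle. Choose rational curves
$w\mapsto G(y_0,y_\infty,w)$ that pass through $y_0$ at $w=0$ and through
$y_\infty$ at $w=\infty$. Choose a coordinate $\zeta$ on the triangle whose unit
circle runs close to the boundary. For large $N$, the section
\begin{equation}\label{eq:idea}
G\bigl(f_0,f_\infty,\zeta^N\bigr)
\end{equation}
is very close to $f_0$ on a collar inside this circle, and to $f_\infty$ on a
collar outside it. The first two arguments of $G$ can be perturbed
independently. To first order, the two mismatches therefore give two separate
Cousin problems, one on each side of the circle. Both sides are open surfaces,
so there is no obstruction. All domains are fixed before $N$ is chosen.

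What we believe to be new is the filling \eqref{eq:idea} and its use with a
triangulation. The other ideas are borrowed. Substituting $\zeta^N$ into a
family of disks is familiar from work of Poletsky \cite{Pol91} and of
Forstneri\v c and Globevnik \cite{FG92}. Removing a small mismatch in tubular
coordinates is standard in Oka theory; see \cite[Chapter~5]{F17} and
\cite[\S2.2]{ADGWX}. Jets are encoded by modifying a fiber, as in Hassett and
Tschinkel \cite{HT06}. The topological steps, the exhaustion, and the use of the
Graber--Harris--Starr theorem at singular fibers follow \cite{DGX} and
\cite[\S2]{Wu26}. No result of \cite{DGX,Wu26,ADGWX,Gou12} is assumed.

Section~\ref{sec:tools} collects standard tools, and Section~\ref{sec:spheres}
constructs $G$. Disks are filled in Section~\ref{sec:filling}. The analytic and
algebraic proofs are completed in Sections~\ref{sec:analytic}
and~\ref{sec:algebraic}.

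\section{Tools from analysis and topology}\label{sec:tools}

From now on, $S$ is a Riemann surface, $X$ is a complex manifold of dimension
$n+1$, and $p:X\to S$ is holomorphic. Sections are sections of $p$.

\subsection{Tubes and Cousin problems}
An open set $M\subset S$ without compact components is Stein. It satisfies
$H^1(M,\cO)=0$, and holomorphic vector bundles on it are trivial
\cite[\S\S26 and~30]{For81}.

\begin{lemma}\label{lem:tube}
Let $f$ be a holomorphic section over a Stein open set $M\subset S$, and let
$M'\Subset M$ be open. There is a biholomorphism $\sigma$ from
$M'\times\Ball_3$ onto an open subset of $X$ such that $p(\sigma(z,q))=z$ and
$\sigma(z,0)=f(z)$.
\end{lemma}

We call $\sigma$ a \emph{tube} around $f$ over $M'$.

\begin{proof}
Every Stein submanifold of a complex manifold has a Stein neighborhood
\cite{Siu76}. Take one for $f(M)$ in the submersion locus. By Cartan's
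Theorem~B, a holomorphic frame of $f^*T_{X/S}$ extends to vertical holomorphic
vector fields on this neighborhood. Let $\varphi^1,\dots,\varphi^n$ be their
flows, and put
$\sigma(z,q)=\varphi^1_{q_1}\circ\dots\circ\varphi^n_{q_n}(f(z))$.
Along $M\times\{0\}$, this map is injective and has invertible differential. It
is therefore an open embedding near the compact set
$\overline{M'}\times\{0\}$. Now rescale $q$.
\end{proof}

\begin{lemma}\label{lem:cousin}
Let a Stein open set $M\subset S$ be the union of two open sets $P'$ and $Q'$.
Every bounded holomorphic function $c$ on $P'\cap Q'$ equals $v-u$, where
$u\in\cO(P')$ and $v\in\cO(Q')$ are bounded on the intersections of their
domains with any compact subset of $M$.
\end{lemma}

\begin{proof}
The splitting exists because $H^1(M,\cO)=0$. Near a point of $P'$, the function
$u$ is bounded, and so is $v=u+c$ where it is defined. The same reasoning
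applies near a point of $Q'$.
\end{proof}

The following perturbation lemma is a form of Graves's theorem \cite{Gra50}.

\begin{lemma}\label{lem:perturb}
Let $\Lambda:\mathbb X\to\mathbb Y$ be a bounded linear surjection of Banach
spaces. Let $e_N$ be Lipschitz maps from the closed unit ball of $\mathbb X$ to
$\mathbb Y$, with $e_N(0)\to0$ and $\operatorname{Lip}(e_N)\to0$. For large $N$
there are solutions $x_N$ of $\Lambda x_N=e_N(x_N)$ with $x_N\to0$.
\end{lemma}

\begin{proof}
By the open mapping theorem, there is $\kappa>0$ such that every
$y\in\mathbb Y$ has a preimage of norm at most $\kappa\|y\|$. Take $N$ so large
that $\kappa\|e_N(0)\|$ and $\kappa\operatorname{Lip}(e_N)$ are at most $1/2$.
Put $x^0=0$. Taking such preimages first of $e_N(0)$ and then of
$e_N(x^k)-e_N(x^{k-1})$, we obtain a sequence with
\[
\Lambda x^{k+1}=e_N(x^k),\qquad
\|x^{k+1}-x^k\|\leq2^{-k}\kappa\|e_N(0)\|\qquad(k\geq0).
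\]
It stays in the unit ball and converges to a solution of norm at most
$2\kappa\|e_N(0)\|$.
\end{proof}

\subsection{Approximation along arcs}
We use Mergelyan's theorem for sections in the following form, which is a
special case of \cite[Theorem~3.2]{F04}; see also \cite[\S3.8]{F17}. It makes no
assumption on the fibers. A compact set is \emph{holomorphically convex} if it
is $\cO(\Omega)$-convex in some Stein neighborhood $\Omega$.

\begin{theorem}\label{thm:mergelyan}
Let $p:X\to S$ be a surjective holomorphic submersion. Let
$\Gamma_0\subset\Gamma$ be holomorphically convex compact subsets of $S$ such
that $\Gamma\setminus\Gamma_0$ is a smooth submanifold of real dimension one. A
section that is holomorphic near $\Gamma_0$ and smooth on
$\Gamma\setminus\Gamma_0$ is a uniform limit on $\Gamma$ of sections, each
holomorphic on some neighborhood of $\Gamma$.
\end{theorem}

Every finite subcomplex $\Gamma\neq S$ of a triangulation of $S$ is
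holomorphically convex. Indeed, $S\setminus\Gamma$ has finitely many components,
and deleting one point from each leaves an open Riemann surface in which
$\Gamma$ is Runge.

\subsection{Continuous sections}
By Ehresmann's theorem, a proper surjective submersion is a locally trivial
fiber bundle, and hence a Serre fibration.

\begin{lemma}\label{lem:topology}
Suppose that $p:X\to S$ is a proper submersion with simply connected fibers.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item A continuous section defined near a closed set $C\subset S$ agrees near
$C$ with a continuous section over $S$.
\item If $S$ is open, all continuous sections over $S$ are homotopic through
sections.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take a locally finite triangulation so fine that the triangles meeting $C$
lie in the domain of the section. Their union is a neighborhood of $C$, and we
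keep the section there. The bundle is trivial over each simplex, and the fiber
is nonempty, connected, and simply connected. Thus the section extends over the
remaining vertices, edges, and triangles in turn.

(ii) For the same reason, two sections are homotopic over the one-skeleton. The
only obstruction to a homotopy over $S$ lies in $H^2$ of $S$ with local
coefficients in $\pi_2$ of the fibers \cite[Part~III]{Ste51}. This group is
zero, since an open surface has the homotopy type of a graph
\cite[Lemma~2.1]{Wh61}.
\end{proof}

\section{Two-point sphere families}\label{sec:spheres}

\begin{definition}\label{def:chart}
A \emph{two-point chart} is an open set $V\subset X$ such that $p(V)$ is a
coordinate disk, $V$ is biholomorphic over $S$ to $p(V)\times\Ball_1$, and there
is a holomorphic map $G:(V\times_SV)\times\Pone\to X$ with
\begin{equation}\label{eq:G}
p(G(y_0,y_\infty,w))=p(y_0),\qquad
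G(y_0,y_\infty,0)=y_0,\qquad G(y_0,y_\infty,\infty)=y_\infty.
\end{equation}
\end{definition}

Such charts come from Kodaira's theorem \cite{Kod62}: a compact complex
submanifold whose normal bundle $\mathcal N$ has $H^1(\mathcal N)=0$ belongs to
a holomorphic family of compact submanifolds over a pointed manifold
$(\mathcal H,0)$, and the associated map $T_0\mathcal H\to H^0(\mathcal N)$ is
an isomorphism.

\begin{lemma}\label{lem:chart}
A point $x\in X$ on a very free sphere lies in a two-point chart.
\end{lemma}

\begin{proof}
We may replace $X$ by the part of the submersion locus over a coordinate disk
about $p(x)$. Parametrize the sphere so that $\infty$ goes to $x$, and
precompose it with $w\mapsto w+1/w$. This gives a very free sphere $h$ with
$h(0)=h(\infty)=x$. Put $E=h^*T_{X/S}$. Since $H^1(\Pone,E)=0$, the sequence
\[
0\longrightarrow E\longrightarrow h^*TX\xrightarrow{\ dp\ }\cO\longrightarrow0
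\]
splits. Hence $h^*TX\cong E\oplus\cO$ and $H^1(\Pone,h^*TX)=0$.

The graph of $h$ in $\Pone\times X$ has normal bundle $h^*TX$, and its small
deformations are graphs. Kodaira's theorem therefore gives a holomorphic map
$H:\mathcal H\times\Pone\to X$ with $H(0,\cdot)=h$ and
$T_0\mathcal H\cong H^0(\Pone,h^*TX)$. Each $p\circ H(t,\cdot)$ maps $\Pone$ to
a disk and is thus constant. So
$\operatorname{ev}(t)=(H(t,0),H(t,\infty))$ takes values in $X\times_SX$. Its
differential at $0$ is the evaluation map
\[
H^0(\Pone,E)\oplus\C\longrightarrow
E_0\oplus E_\infty\oplus\C\cong T_{(x,x)}(X\times_SX).
\]
This is surjective, because the summands of $E$ have positive degree. Hence
$\operatorname{ev}$ has a holomorphic right inverse $\tau$ on $V\times_SV$ for a
small product chart $V$ about $x$. Put
$G(y_0,y_\infty,w)=H(\tau(y_0,y_\infty),w)$.
\end{proof}

\begin{remark}\label{rem:first-jets}
The criterion in \cite{DGX} assumes instead that every vertical first jet is the
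jet at $0$ of a vertical sphere $h$, which can be chosen locally to depend
holomorphically on the jet. Differentiating with respect to the jet, within one
fiber, gives sections of the pulled-back vertical tangent bundle with arbitrary
first jet at $0$. Each line summand then has two independent sections, so $h$ is
very free. Thus that hypothesis implies the one in
Theorem~\ref{thm:criterion}.
\end{remark}

The next facts are due to Koll\'ar, Miyaoka and Mori and to Campana; see
\cite[Theorem~4.27 and Corollary~4.18]{Deb01}.

\begin{theorem}\label{thm:rc}
A rationally connected projective manifold is simply connected, and each of its
points lies on a very free sphere.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:criterion}]
A smooth projective morphism is a proper submersion. Theorem~\ref{thm:rc},
applied to each fiber, gives the other hypotheses of
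Theorem~\ref{thm:criterion}.
\end{proof}

\section{Filling disks}\label{sec:filling}

The following proposition is the heart of the proof.

\begin{proposition}\label{prop:filling}
Let $W\subset S$ be open. For $1\leq i\leq m$, where $m\geq1$, let
$\Delta_i\subset W$ be pairwise disjoint open sets biholomorphic to $\Disk$, and
let $\Theta_i\subset\Delta_i$ be compact. Let $f$ be a holomorphic section over
$W\setminus\bigcup_i\Theta_i$. Suppose that there are two-point charts $V_i$
with
\[
\Delta_i\subset p(V_i),\qquad f(\Delta_i\setminus\Theta_i)\subset V_i.
\]
Then, for every compact set $L\subset W$, there are sections holomorphic near
$L$ that converge to $f$ uniformly on $L\setminus\bigcup_i\Delta_i$.
\end{proposition}

\begin{proof}
The index $\alpha$ runs over the two points $0,\infty\in\Pone$.

\medskip\noindent
\emph{Step 1: fix the domains and tubes.}
Put $\Delta=\bigcup_i\Delta_i$. Choose $\rho>1$ and a function $\zeta$ on
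$\Delta$ that maps each $\Delta_i$ biholomorphically onto $\rho^3\Disk$ and
satisfies $|\zeta|\leq\rho^{-3}$ on each $\Theta_i$. To do so, multiply
biholomorphisms $\Delta_i\to\Disk$ by $\rho^3$ and take $\rho$ close to $1$.
Sets described by inequalities in $|\zeta|$ are subsets of $\Delta$.

The open sets
\[
M_0=\Delta,\qquad M_\infty=W\setminus\{|\zeta|\leq\rho^{-3}\}
\]
have no compact components, so they are Stein. Let $f_\infty=f|_{M_\infty}$.
Let $f_0$ be the section over $M_0$ whose fiber coordinate in
$V_i\cong p(V_i)\times\Ball_1$ is zero over $\Delta_i$.

Take an open set $W'\Subset W$ containing $L\cup\{|\zeta|\leq\rho^2\}$. It is
the union of
\[
Q_0=\{|\zeta|<\rho^{-1}\},\qquad
P=\{\rho^{-2}<|\zeta|<\rho^2\},\qquad
Q_\infty=W'\setminus\{|\zeta|\leq\rho\}.
\]
The only overlaps are the collars $C_\alpha=P\cap Q_\alpha$, namely
\[
C_0=\{\rho^{-2}<|\zeta|<\rho^{-1}\},\qquad C_\infty=\{\rho<|\zeta|<\rho^2\}.
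\]
Since $P\cup Q_\alpha\Subset M_\alpha$, Lemma~\ref{lem:tube} gives a tube
$\sigma_\alpha$ around $f_\alpha$ over a neighborhood of
$\overline{P\cup Q_\alpha}$. Both $f_0$ and $f_\infty$ map the compact set
$\overline P\cap\Delta_i$ into $V_i$. After rescaling the fiber variable, we may
assume that both tubes map $(\overline P\cap\Delta_i)\times\Ball_3$ into $V_i$
for every $i$.

\medskip\noindent
\emph{Step 2: substitute $\zeta^N$.}
Let $G_i$ be the family \eqref{eq:G} for $V_i$. For $z\in P\cap\Delta_i$ and
$q=(q_0,q_\infty)\in\Ball_3\times\Ball_3$, put
\[
\Phi_N(z,q)=G_i\bigl(\sigma_0(z,q_0),\,\sigma_\infty(z,q_\infty),\,
\zeta(z)^N\bigr)\in p^{-1}(z).
\]
This map is holomorphic in $(z,q)$. On $C_\alpha$, the functions $\zeta^N$
converge uniformly to the point $\alpha\in\Pone$. By \eqref{eq:G} and the
uniform continuity of $G_i$ on compact sets,
\[
\Phi_N(z,q)\longrightarrow\sigma_\alpha(z,q_\alpha)
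\quad\text{uniformly on }C_\alpha\times\Ball_2\times\Ball_2.
\]
The limit takes values in the compact subset
$\sigma_\alpha(\overline C_\alpha\times\overline\Ball_2)$ of the open image of
$\sigma_\alpha$. For large $N$ we can therefore write
\begin{equation}\label{eq:mismatch}
\Phi_N(z,q)=\sigma_\alpha\bigl(z,\,q_\alpha+e_{N,\alpha}(z,q)\bigr)
\quad\text{on }C_\alpha\times\Ball_2\times\Ball_2,
\end{equation}
where $e_{N,\alpha}$ is holomorphic and tends to zero uniformly. By the Cauchy
estimates, $d_qe_{N,\alpha}$ tends to zero uniformly on
$C_\alpha\times\overline\Ball_1\times\overline\Ball_1$.

\medskip\noindent
\emph{Step 3: remove the mismatch.}
Write $H^\infty(O)$ for the Banach space of bounded holomorphic maps $O\to\C^n$.
We look for small $u_\alpha\in H^\infty(P)$ and
$v_\alpha\in H^\infty(Q_\alpha)$ such that
\begin{equation}\label{eq:matching}
v_\alpha(z)-u_\alpha(z)=e_{N,\alpha}\bigl(z,u_0(z),u_\infty(z)\bigr)
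\qquad(z\in C_\alpha,\ \alpha=0,\infty).
\end{equation}
The left side defines a bounded linear map
\[
\Lambda:\bigoplus_\alpha\bigl(H^\infty(P)\oplus H^\infty(Q_\alpha)\bigr)
\longrightarrow\bigoplus_\alpha H^\infty(C_\alpha),
\]
where direct sums carry the maximum norm. It is independent of $N$ and is the
direct sum of two maps, one for each $\alpha$. Consider the covers
\[
M_0=\{|\zeta|>\rho^{-2}\}\cup Q_0,\qquad
M_\infty=\{\rho^{-3}<|\zeta|<\rho^2\}\cup
\bigl(W\setminus\{|\zeta|\leq\rho\}\bigr).
\]
In the cover of $M_\alpha$, the first set contains $P$, the second contains
$Q_\alpha$, and their intersection is $C_\alpha$. As
$P\cup Q_\alpha\Subset M_\alpha$, Lemma~\ref{lem:cousin} shows that $\Lambda$ is
surjective.

By Step~2, the right side of \eqref{eq:matching} defines maps on the closed unit
ball whose values and Lipschitz constants tend to zero. For large $N$,
Lemma~\ref{lem:perturb} gives solutions of \eqref{eq:matching} in that ball, and
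they tend to zero as $N\to\infty$. Put
\[
F_N(z)=
\begin{cases}
\sigma_0(z,v_0(z)),&z\in Q_0,\\
\Phi_N\bigl(z,u_0(z),u_\infty(z)\bigr),&z\in P,\\
\sigma_\infty(z,v_\infty(z)),&z\in Q_\infty.
\end{cases}
\]
By \eqref{eq:mismatch} and \eqref{eq:matching}, the formulas agree on $C_0$ and
$C_\infty$. So $F_N$ is a holomorphic section over $W'\supset L$. Since
$v_\infty\to0$ and $L\setminus\Delta\subset Q_\infty$, the sections $F_N$
converge to $f$ uniformly on $L\setminus\Delta$.
\end{proof}

\section{Holomorphic approximation}\label{sec:analytic}

\subsection{Approximation near a compact set}
In the next theorem, $S$ may be compact and $L$ may be all of $S$. The fibers
over $K$ may be singular.

\begin{theorem}\label{thm:compact}
Let $K\subset L$ be compact subsets of $S$, let $A\subset K$ be finite, and fix
integers $k_a\geq0$ for $a\in A$. Let $s:S\to X$ be a continuous section,
holomorphic near $K$, such that $s(z)$ lies on a very free sphere for every
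$z\notin K$. Then $s$ is a uniform limit on $K$ of sections $F$ that are
holomorphic near $L$ and satisfy $j_a^{k_a}F=j_a^{k_a}s$ for all $a\in A$.
\end{theorem}

\begin{proof}
\emph{Step 1: reduce to $A=\varnothing$.}
Let $a\in A$. Choose coordinates $(z,y)\in\Disk\times\Ball_1$ centered at $s(a)$
in which $p(z,y)=z$ and $s(z)=(z,0)$. Delete the fiber $p^{-1}(a)$ from $X$, and
attach
\[
\{(z,y)\in\Disk\times\C^n:|z^{k_a+1}y|<1\}
\]
along $z\neq0$ by the map $\beta(z,y)=(z,z^{k_a+1}y)$. The result is a complex
manifold $X'$ over $S$. It is Hausdorff because each fiber lies within one of
the two open pieces.

The map $\beta$ extends to a holomorphic map $X'\to X$ that is an isomorphism
over $S\setminus\{a\}$. The section $s$ lifts to $X'$, where it is again given
by $y=0$ near $a$. Since $a\in K$, the lift satisfies the hypotheses of the
theorem. If $F'$ is any holomorphic section of $X'$ near $a$, then
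$\beta\circ F'$ has the form $(z,z^{k_a+1}y(z))$ near $a$, so it has the same
$k_a$-jet as $s$. Doing this for each $a\in A$, we are left with the
approximation statement alone.

\medskip\noindent
\emph{Step 2: triangulate.}
Let $U\supset K$ be an open set on which $s$ is holomorphic. By
Lemma~\ref{lem:chart}, $S$ is covered by $U$ and the open sets
$s^{-1}(V)\setminus K$, where $V$ runs over the two-point charts. In a smooth
triangulation of $S$, take a finite union $\Pi$ of closed triangles whose
interior $W$ contains $L$. Subdivide until every triangle of $\Pi$ lies in a
member of the cover.

Let $T_1,\dots,T_m$ be the triangles of $\Pi$ not contained in $U$. If there are
none, take $F=s$. Otherwise there are two-point charts $V_i$ with
\[
s(T_i)\subset V_i,\qquad T_i\cap K=\varnothing.
\]
The interior $\Delta_i$ of $T_i$ is a simply connected domain in the disk
$p(V_i)$, so it is biholomorphic to $\Disk$. Put
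$\Gamma=\Pi\setminus\bigcup_i\Delta_i$. Let $\Gamma_0$ be the union of all
vertices of $\Pi$ and all triangles of $\Pi$ contained in $U$. Then
$K\subset\Gamma_0\subset\Gamma\neq S$, and $\Gamma\setminus\Gamma_0$ consists of
open edges of the $T_i$.

\medskip\noindent
\emph{Step 3: approximate along the edges.}
We make two small changes to $s$ away from $K$, working with its fiber
coordinate in the charts $V_i$. First, a vertex outside $U$ belongs to some
$T_i$ and is isolated in $\Gamma_0$. Use a cutoff function to make the fiber
coordinate constant near each such vertex. The section is now holomorphic near
$\Gamma_0$. Second, smooth the fiber coordinate along each edge in
$\Gamma\setminus\Gamma_0$, leaving it unchanged near the endpoints. If the
changes are small enough, the section still maps each $\partial T_i$ into $V_i$.

Apply Theorem~\ref{thm:mergelyan} in the submersion locus of $p$, which contains
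$s(S)$ and all the $V_i$. We obtain a section $f$, holomorphic on an open
neighborhood of $\Gamma$, that is as close to $s$ on $K$ as we wish and
satisfies $f(\partial T_i)\subset V_i$ for every $i$.

\medskip\noindent
\emph{Step 4: fill the triangles.}
The set $f^{-1}(V_i)$ is open and contains $\partial T_i$. Hence
$\Theta_i=T_i\setminus f^{-1}(V_i)$ is a compact subset of $\Delta_i$. The
section $f$ is holomorphic on $W\setminus\bigcup_i\Theta_i$ and maps
$\Delta_i\setminus\Theta_i$ into $V_i$. Proposition~\ref{prop:filling} gives
sections holomorphic near $L$ that converge to $f$ uniformly on
$L\setminus\bigcup_i\Delta_i$. This set contains $K$.
\end{proof}

\subsection{Exhaustion and homotopy}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Ehresmann's theorem shows that $\pi$ is a Serre fibration. Given a lifting
problem, let $p:X=R\times_YZ\to R$ be the pullback. It is a proper submersion
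whose fibers are fibers of $\pi$, so every point of $X$ lies on a very free
sphere. We identify liftings of $g$ with sections of $p$.

Choose compact sets $K=L_0\subset L_1\subset\cdots$ whose interiors cover $R$.
Starting with $f_0=f$, we construct continuous liftings $f_\nu$ on $R$ that are
holomorphic near $L_\nu\cup A$, have the prescribed jets on $A$, and satisfy
\begin{equation}\label{eq:cauchy}
\sup_{L_\nu}d_Z(f_{\nu+1},f_\nu)<2^{-\nu-2}\epsilon.
\end{equation}
Given $f_\nu$, put $A'=A\cap L_{\nu+1}$. Apply Theorem~\ref{thm:compact} to
$f_\nu$, the compact sets $L_\nu\cup A'\subset L_{\nu+1}$, and the finite set
$A'$. This gives a lifting that is holomorphic near $L_{\nu+1}$, has the
prescribed jets on $A'$, and obeys the bound in \eqref{eq:cauchy}. Use this
lifting near $L_{\nu+1}$, and use $f$ near the disjoint closed set
$A\setminus A'$. Lemma~\ref{lem:topology}(i) extends these data to $f_{\nu+1}$.

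On each $L_\mu$, all the $f_\nu$ take values in the compact set
$\pi^{-1}(g(L_\mu))$. By \eqref{eq:cauchy}, they converge locally uniformly to a
lifting $F$ with $\sup_Kd_Z(F,f)\leq\epsilon/2$. By the Weierstrass theorem, $F$
is holomorphic and has the prescribed jets. Lemma~\ref{lem:topology}(ii) joins
$f$ to $F$ through continuous liftings.
\end{proof}

\section{Algebraic liftings}\label{sec:algebraic}

The algebraic theorem is the case of Theorem~\ref{thm:compact} in which $L=S$ is
compact. We need holomorphic germs of sections at the points at infinity, where
the fibers may be singular. These come from the theorem of Graber, Harris and
Starr \cite[Theorem~1.1]{GHS03}: a proper morphism from a complex variety to a
smooth curve has a section if its general fiber is rationally connected.

\begin{proof}[Proof of Theorem~\ref{thm:algebraic}]
As before, $\pi$ is a Serre fibration. Given an algebraic lifting problem, let
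$S$ be the smooth projective completion of $R$. Embed the smooth variety
$R\times_YZ$ as a closed subvariety of some $R\times\mathbb P^N$. Take its
closure in $S\times\mathbb P^N$, and resolve the singularities without changing
the smooth locus \cite{Hir64}. We get a smooth projective variety $X$ and a
morphism $p:X\to S$ whose restriction over $R$ is $R\times_YZ\to R$. By
\cite{GHS03}, $p$ has a section $s_0$.

Let $D\subset S$ be a compact neighborhood of the finite set $S\setminus R$ that
is disjoint from $K\cup A$. The fibers over $R$ are simply connected by
Theorem~\ref{thm:rc}. Apply Lemma~\ref{lem:topology}(i) over $R$ to the closed
set $K\cup A\cup(D\cap R)$. It yields a continuous section $s:S\to X$ that
corresponds to $f$ near $K\cup A$ and equals $s_0$ on $D$.

The section $s$ is holomorphic near the compact set
$K'=K\cup A\cup(S\setminus R)$. For $z\notin K'$, the point $s(z)$ lies on a
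very free sphere, again by Theorem~\ref{thm:rc}. Theorem~\ref{thm:compact},
applied to $K'\subset L=S$, gives holomorphic sections $S\to X$ that have the
prescribed jets on $A$ and converge to $s$ uniformly on $K$. They are morphisms
by Chow's theorem. Restrict one that is sufficiently close to $s$ to $R$, and
project it to $Z$. The result is an algebraic lifting $F$ satisfying
\eqref{eq:goal}. Lemma~\ref{lem:topology}(ii), applied over $R$, gives the
homotopy from $f$ to $F$.
\end{proof}

\end{document}
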